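\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathscr E}
\newcommand{\A}{\mathfrak A}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Isomorphisms of pseudodifferential algebras]{Isomorphisms and Morita equivalences of pseudodifferential algebras}
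\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $M$ be a closed manifold of positive dimension and let $E$ be a complex vector bundle over it. Write $\Psi^m(M;E)$ for the classical pseudodifferential operators of order at most $m\in\Z$ on the sections of $E$. The union of these spaces is an algebra, which we denote by $\Psi(M;E)$, or by $\Psi(M)$ when $E$ is the trivial line bundle. An isomorphism $\Psi(M;E)\to\Psi(N;F)$ is said to \emph{preserve order} if it takes $\Psi^m(M;E)$ onto $\Psi^m(N;F)$ for every $m$.

In 1976 Duistermaat and Singer~\cite{DS} proved that an order-preserving isomorphism $\Psi(M)\to\Psi(N)$ is conjugation by a Fourier integral operator, provided that the first cohomology of the cosphere bundle $S^*M$ vanishes. Mathai and Melrose~\cite[Theorem 3.1]{MM} removed the cohomological condition and allowed vector bundles. The hypothesis on order is what produces a canonical transformation in these proofs, since the associated graded algebra of $\Psi(M)$ is the Poisson algebra of homogeneous functions on $T^*M\setminus0$. These theorems leave open whether that hypothesis is needed, and whether the algebra, without its filtration, determines even the smooth manifold $S^*M$.

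In this paper we settle both questions. We show that \emph{every} isomorphism of algebras $\Psi(M;E)\to\Psi(N;F)$ is conjugation by an invertible Fourier integral operator (Theorem~\ref{main} and Corollary~\ref{order}). For line bundles it follows that order is automatically preserved. In higher rank order need not be preserved, and the Fourier integral operator need not be elliptic. The argument also applies to Morita equivalences: $\Psi(M)$ and $\Psi(N)$ are Morita equivalent if and only if $S^*M$ and $S^*N$ are isomorphic as co-oriented contact manifolds (Corollary~\ref{morita}).

The proof goes from local to global. Modulo smoothing operators the algebra is the algebra of sections of a sheaf, and an abstract isomorphism turns out to be an isomorphism of sheaves. On a dense open set this can be made order-preserving by a change of frame. We have no control over the complement of that set, and the main work is to get across it.

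\section{Sheaves of symbols}

All algebras and isomorphisms are complex linear. Manifolds and bundles have constant positive dimension and rank, and $\N=\{0,1,2,\dots\}$. We fix a smooth positive density on each manifold, and use it to form bilinear pairings and transposes $A^t$. We refer to~\cite[Chapters 18, 21 and 25]{Hor} for the calculus of pseudodifferential and Fourier integral operators.

Let $\E=\E_M$ be the sheaf on $S^*M$ of formal classical symbols. In coordinates, a germ of the subsheaf $\E^m$ is a series $a=\sum_{j\le m}a_j(x,\xi)$, where the \emph{component} $a_j$ is homogeneous of degree $j$ in $\xi$. The product, which we write by juxtaposition, is
\[ ab=\sum_\alpha \frac1{\alpha!}\,(\partial_\xi^\alpha a)\cdot(D_x^\alpha b),\qquad D=-i\partial. \]
The algebra of global sections is $\Psi(M)/\Psi^{-\infty}(M)$. There are cutoffs and partitions of unity in $\E^0$, so every germ extends to a global section of the same order. Elliptic sections of $M_r(\E)$ are invertible. We will also meet symbols of complex order $s$, whose components have degrees in $s-\N$. Because components are continuous, \emph{a bound on the order of a section may be checked on a dense open set}.

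A contact diffeomorphism between open subsets of cosphere bundles is \emph{positive} if it preserves the canonical co-orientations. The positive ones are exactly those induced by homogeneous canonical transformations. Such a transformation can be \emph{quantized} near any point: there are classical Fourier integral operators $T,T'$ of order zero, associated to it and to its inverse, which are microlocally inverse to one another. By Egorov's theorem, $a\mapsto TaT'$ is then an order-preserving isomorphism of sheaves near that point.

\begin{definition} A symbol is \emph{flat} at $p\in S^*M$ if all its components vanish to infinite order at $p$. \end{definition}

The symbols that are flat at $p$ form an ideal. The points at which $a$ is not flat form an open set whose closure is $\Supp(a)$.

\begin{lemma}\label{flat}
\begin{enumerate}[(i)]
\item If sections $a,b$ of $M_r(\E)$ are not flat at $p$, then $acb$ is not flat at $p$ for some constant matrix $c$.
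\item If scalar symbols $a,b$ of complex order satisfy $ab=1$ near $p$, then $a$ is elliptic, of some order, near $p$.
\end{enumerate}
\end{lemma}

\begin{proof} For a scalar symbol $a$ that is not flat at $p$, let $d(a,p)$ be the degree of the first component whose Taylor series at $p$ is nonzero. Formal power series form an integral domain, so these leading Taylor series multiply and $d(ab,p)=d(a,p)+d(b,p)$. Taking $c$ to be a matrix unit gives (i).

In (ii), the product of the leading Taylor series is $1$, so the two leading components do not vanish at $p$. Hence, for $p'$ near $p$, the integers $d(a,p')-d(a,p)$ and $d(b,p')-d(b,p)$ are nonnegative. Their sum is zero, so both vanish. The components of $a$ above degree $d(a,p)$ are therefore zero near $p$. \end{proof}

The next lemma supplies the change of frame mentioned in the introduction. Fix an elliptic scalar symbol $\Lambda$ of order one, with positive principal symbol $\rho$. Dividing by powers of $\rho$, we may regard principal symbols as functions on $S^*M$.

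\begin{lemma}\label{lattice} Let $m\ge0$, and let $\mathscr O\subseteq M_r(\E^m)$ be a sheaf of unital subalgebras of $M_r(\E)$. Near each point of some dense open set there is an invertible section $u$ of $M_r(\E)$, with $u$ of order $\le m$ and $u^{-1}$ of order $\le0$, such that $u^{-1}\mathscr Ou\subseteq M_r(\E^0)$. \end{lemma}

\begin{proof} Let $\mathscr V^j$ be the sheaf of columns of height $r$ with entries in $\E^j$, and let $\mathscr L$ be the sheaf generated by $\mathscr O\mathscr V^0$. It is a right $\E^0$-module, and $\mathscr V^0\subseteq\mathscr L\subseteq\mathscr V^m$. Let $L_j(p)\subseteq\C^r$ be the space of values at $p$ of the degree $j$ principal symbols of germs of $\mathscr L\cap\mathscr V^j$. Right multiplication by $\Lambda^{-1}$ shows that
\[ L_m(p)\subseteq\dots\subseteq L_0(p)=\C^r. \]
The dimensions of these spaces are bounded and lower semicontinuous, so they are locally constant on a dense open set.

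For $p$ in that set, choose a basis of $\C^r$ adapted to the flag. Lift its members to germs $u_i$ of $\mathscr L$, of orders $j_i\in[0,m]$, so that the symbols of the $u_i$ with $j_i\ge j$ form a basis of $L_j(p)$. They then form a frame for $L_j$ near $p$. The matrix $u$ with columns $u_i$ is the product of an elliptic matrix of order zero and $\operatorname{diag}(\Lambda^{j_i})$. Thus $u$ and $u^{-1}$ have the stated orders, and $\mathscr V^0\subseteq u\mathscr V^0\subseteq\mathscr L$. A germ of $\mathscr L$ of order $j\ge1$ has its principal symbol in $L_j$, so it is congruent modulo $u\mathscr V^0$ to one of order $j-1$. It follows that $\mathscr L=u\mathscr V^0$. Since $\mathscr O\mathscr L\subseteq\mathscr L$, the lemma is proved. \end{proof}

In the next two lemmas, $\theta\colon M_k(\E)\to M_l(\E)$ is an isomorphism of sheaves of algebras, covering a homeomorphism $\kappa$ between open subsets of two cosphere bundles.

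\begin{lemma}\label{maximal} Suppose that $\theta$ maps $M_k(\E^0)$ into $M_l(\E^0)$, and that $\theta^{-1}$ maps $M_l(\E^0)$ into $M_k(\E^{m})$ for some $m$. Then $\theta$ preserves order. \end{lemma}

\begin{proof} The sheaf of algebras $\theta^{-1}M_l(\E^0)$ contains $M_k(\E^0)$. If it contained a section of positive order, multiplication by matrix units would give such a section with a single nonzero entry, on the diagonal. The powers of this section would have unbounded order. Hence $\theta M_k(\E^0)=M_l(\E^0)$.

Over any open set, the sections of $M_k(\E^{-1})$ form the Jacobson radical of the algebra of sections of $M_k(\E^0)$. Indeed, $1+a$ is invertible when $a$ has order $-1$, and the sections of order $-1$ are the common kernel of the evaluations of the principal symbol, each of which maps onto $M_k(\C)$. So $\theta M_k(\E^{-1})=M_l(\E^{-1})$. In particular $\theta(\Lambda^{-1})M_l(\E^0)=M_l(\E^{-1})$, which shows that $\theta(\Lambda^{-1})$ is elliptic of order $-1$. Now use $\E^j=\Lambda^j\E^0$. \end{proof}

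The following is essentially the local part of the argument of Duistermaat and Singer~\cite{DS}. We give the proof in the form that we need.

\begin{lemma}\label{localDS} Suppose that $\theta$ preserves order. Then $k=l$ and $\kappa$ is a contact diffeomorphism. If $\kappa$ is the identity, then locally $\theta(a)=gag^{-1}$ for an elliptic matrix symbol $g$ of complex order. \end{lemma}

\begin{proof} On principal symbols of degree zero, $\theta$ induces an isomorphism $M_k(C^\infty)\to M_l(C^\infty)$. On the centers this must be $f\mapsto f\circ\kappa^{-1}$. So $\kappa$ is a diffeomorphism and $k=l$. Let $e_{ij}$ be the matrix units. At a given point the principal symbols of the $\theta(e_{ij})$ equal $ce_{ij}c^{-1}$ for some $c\in GL_k(\C)$. Then $g_1=\sum_i\theta(e_{i1})ce_{1i}$ is elliptic there, and $g_1e_{ij}=\theta(e_{ij})g_1$. After conjugating by $g_1$, we may assume that $\theta$ fixes the matrix units. It then preserves their commutant, so we may assume $k=1$.

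The map that $\theta$ induces on principal symbols respects products and Poisson brackets. For $f$ homogeneous of degree one, let $X_f$ be the complex contact vector field given by $\{f,\cdot\}$ on functions of degree zero. Then $\kappa_*X_f=X_{\theta f}$. The complexified contact hyperplane at $p$ consists of the vectors $X_f(p)$ with $f(p)=0$, and $\theta f$ vanishes at $\kappa(p)$ exactly when $f$ vanishes at $p$. Thus $\kappa$ is contact.

Now let $\kappa$ be the identity, and work over a small ball. Since $X_f$ determines $f$, the map $\theta$ fixes all principal symbols. Suppose that $\theta-\mathrm{id}$ lowers order by $n\ge1$. Its leading term is a derivation of degree $-n$ for both the product and the bracket, that is, a homogeneous symplectic vector field. It therefore has the form $-i\{f,\cdot\}$. Here $f$ is homogeneous of degree $1-n$ if $n>1$, and $f=f_0+s\log\rho$, with $f_0$ of degree zero and $s\in\C$, if $n=1$. Conjugation by $1+f$ in the first case, and by a symbol with leading component $e^{f_0}\rho^s$ in the second, has the same leading term. Removing this conjugation increases $n$. The product of the successive corrections converges formally to the required $g$. \end{proof}

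\begin{remark}\label{sign} The diffeomorphism $\kappa$ need not be positive. In coordinates, the formula $(\iota a)_j(x,\xi)=(-1)^ja_j(x,-\xi)$ defines an order-preserving automorphism $\iota$ of $\E$. It fixes the symbols of differential operators and covers the antipodal map $p\mapsto-p$, which reverses the co-orientation. We will have to exclude this behavior by an analytic argument. \end{remark}

\subsection{Appendix} Versions of the Duistermaat--Singer theorem are known for Toeplitz operators~\cite{Zel}, for semiclassical operators~\cite{Chr,CdV}, and for the $SG$ calculus~\cite{Con}. Each of them concerns isomorphisms that respect the filtration.

Our result on Morita equivalence has algebraic and holomorphic relatives. Belov-Kanel and Kontsevich~\cite{BK} proposed a correspondence between Morita self-equivalences of the Weyl algebra and polynomial symplectomorphisms; see Dodd~\cite{Dodd}. D'Agnolo and Polesello~\cite{DP} classify sheaves of microdifferential operators on a given complex contact manifold up to Morita equivalence. Those settings have coherence and unique continuation, both of which fail for smooth symbols. None of the results mentioned in this subsection is needed below.

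\section{The diffeomorphism associated to an isomorphism}

Write $\Psi_r(M)$ for the $r\times r$ matrices over $\Psi(M)$.

\begin{definition} An idempotent $e\in\Psi_r(M)$, of any order, is \emph{full} if it generates $\Psi_r(M)$ as a two-sided ideal. In that case we call $e\Psi_r(M)e$ a \emph{full corner}. \end{definition}

The symbol of a full idempotent is nowhere flat. Embedding $E$ in a trivial bundle exhibits $\Psi(M;E)$ as a full corner, with $e$ a smooth matrix function. Throughout this section
\[ \Phi\colon\A=e\Psi_r(M)e\longrightarrow\A'=e'\Psi_{r'}(N)e' \]
is an isomorphism between full corners over closed manifolds. No continuity is assumed. We begin with an argument of Eidelheit~\cite{Eid}, which is also the first step in~\cite{DS,MM}.

\begin{lemma}\label{eidelheit} There are continuous linear maps $G\colon C^\infty(M)^r\to C^\infty(N)^{r'}$ and $G^-\colon C^\infty(N)^{r'}\to C^\infty(M)^r$, whose transposes are also continuous on smooth functions, such that
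\[ G=Ge,\quad G^-=eG^-,\quad G^-G=e,\quad GG^-=e',\quad \Phi(A)=GAG^-. \]
\end{lemma}

\begin{proof} The spaces $V=eC^\infty(M)^r$ and $V_*=e^tC^\infty(M)^r$ are in nondegenerate duality, and $\A$ contains the rank one operators $\phi\otimes\psi$ for $\phi\in V$, $\psi\in V_*$. Define $V'$ and $V'_*$ in the same way. Choose a rank one idempotent $\pi=\phi_0\otimes\psi_0$ and put $\pi'=\Phi(\pi)$. Then $\pi'\A'\pi'=\C\pi'$, and this space contains a nonzero operator $\pi'(\phi'\otimes\psi')\pi'$. So $\pi'=\phi_0'\otimes\psi_0'$ has rank one.

Since $\A\pi=V\otimes\psi_0$ and $\pi\A=\phi_0\otimes V_*$, the formulas
\[ \Phi(\phi\otimes\psi_0)=I\phi\otimes\psi_0',\qquad \Phi(\phi_0\otimes\psi)=\phi_0'\otimes J\psi \]
define linear bijections $I\colon V\to V'$ and $J\colon V_*\to V'_*$. Multiplicativity gives $IA=\Phi(A)I$ and $\langle I\phi,J\psi\rangle=\langle\phi,\psi\rangle$. Put $G=Ie$ and $G^-=I^{-1}e'$. Their transposes are $J^{-1}(e')^t$ and $Je^t$. All four maps have closed graphs, because they have transposes, and so they are continuous. \end{proof}

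In particular $G$ and $G^-$ extend to distributions, and composition with either of them preserves smoothing operators. Give each space of classical operators of fixed order its usual Fr\'echet topology, for which the components of the symbol depend continuously on the operator.

\begin{lemma}\label{bounded} For each $j$ there is an $n$ such that $A\mapsto GAG^-=\Phi(eAe)$ maps $\Psi^j_r(M)$ continuously into $\Psi^n_{r'}(N)$. \end{lemma}

\begin{proof} For each $n$, the pairs $(A,B)\in\Psi_r^j(M)\times\Psi_{r'}^n(N)$ with $B=GAG^-$ form a closed subspace, which projects injectively to $\Psi_r^j(M)$. The images cover $\Psi^j_r(M)$, so one of them is not meager. By the open mapping theorem, that projection is a topological isomorphism. \end{proof}

Let $\Sy$ be the algebra of global sections of $eM_r(\E)e$, which is the quotient of $\A$ by its smoothing operators. Define $\Sy'$ similarly. We have an induced isomorphism $\Phi\colon\Sy\to\Sy'$.

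\begin{proposition}\label{homeo} There is a homeomorphism $\kappa\colon S^*M\to S^*N$ such that $\Supp\Phi(a)=\kappa(\Supp a)$ for all $a\in\Sy$. Consequently $\Phi$ comes from an isomorphism of sheaves covering $\kappa$. \end{proposition}

\begin{proof} We claim that $a,b\in\Sy$ have disjoint supports if and only if there is $c\in\Sy$ with
\[ a\Sy(e-c)=0,\qquad b\Sy c=0. \]
If the supports are disjoint, take $c=e\chi e$ for a cutoff $\chi$ equal to $1$ near $\Supp a$ and to $0$ near $\Supp b$. Conversely, given $c$, Lemma~\ref{flat} shows that $e-c$ is flat wherever $a$ is not, and hence on all of $\Supp a$. Likewise $c$ is flat on $\Supp b$. Since $e$ is nowhere flat, the claim follows. Thus $\Phi$ and $\Phi^{-1}$ preserve disjointness of supports.

Let $\mathscr N_p$ be the set of $a\in\Sy$ that equal $e$ near $p$. Say that $p$ is \emph{related} to $q$ if $q\in\Supp\Phi(a)$ for all $a\in\mathscr N_p$. Given $a_1,\dots,a_n\in\mathscr N_p$, there is a nonzero $a$ with $a=aa_i$ for all $i$, and then $\Supp\Phi(a)$ lies in every $\Supp\Phi(a_i)$. By compactness, $p$ is related to some $q$. Preservation of disjointness shows that, for such a pair,
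\begin{equation}\label{supp} p\notin\Supp b\quad\Longrightarrow\quad q\notin\Supp\Phi(b). \end{equation}
It follows from~\eqref{supp} that no other point is related to $q$, and also that $q$ is related to $p$ with respect to $\Phi^{-1}$. By symmetry the relation is the graph of a bijection $\kappa$, and \eqref{supp} is an equivalence. The complements of supports form a base for the topology, so $\kappa$ is a homeomorphism. Finally, every germ is the germ of a global section, and \eqref{supp} says that $\Phi$ respects the vanishing of germs. \end{proof}

To see that $\kappa$ is smooth we use \emph{Joris's theorem}: a complex-valued function $f$ on a manifold is smooth if $f^a$ and $f^b$ are smooth for two coprime positive integers $a,b$. See~\cite{Jor,DKP}; the passage from one variable to several is Boman's theorem~\cite{Bom}.

\begin{lemma}\label{moments} Let $h$ be a real function on a manifold, and let $m_0=1$, $m_1$, $m_2,\dots$ be smooth complex functions. Suppose that, for some integer $K$,
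\[ \sum_{i=0}^j\binom ji(-h)^{j-i}m_i=0\qquad\text{for all }j>K. \]
Then $h$ is smooth. \end{lemma}

\begin{proof} Let $S$ be the algebra of functions generated by $h$ and the $m_j$. Define an $S$-linear map $\ell\colon S[t]\to S$ by $\ell(t^j)=m_j$, and put $c_j=\ell((t-h)^j)$. Thus $c_0=1$, and $c_j=0$ for $j>K$. Let $I_k$ be the ideal of $S$ generated by the $c_j$ with $j\ge k$. We show by downward induction that $I_k$ consists of smooth functions. This is enough, since $I_{K+1}=0$ and $I_0=S$.

Assume the statement for $I_{k+1}$. Given $\phi\in\C[t]$, put $\phi_j=t^j$ for $j<k$ and $\phi_k=\phi$, and consider
\[ \Delta(\phi)=\det\bigl(\ell(t^i\phi_j)\bigr)_{0\le i,j\le k}. \]
This is a polynomial in the $m_j$, so it is smooth. Modulo $I_{k+1}$, the bilinear form $\ell(\psi\psi')$ is defined on $S[t]/(t-h)^{k+1}$. In the basis $(t-h)^i$ its matrix has $c_k$ along the antidiagonal and zeros below it. Changing bases, we find that
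\[ \Delta(\phi)\equiv\pm\,c_k^{k+1}\,\phi^{(k)}(h)/k!\pmod{I_{k+1}}. \]
So $c_k^{k+1}h^j$ is smooth for every $j$, and therefore $c_k^{k+1}S$ consists of smooth functions. For $w\in S$, both $(c_kw)^{k+1}$ and $(c_kw)^{k+2}$ lie in this set. By Joris's theorem $c_kw$ is smooth, which completes the induction. \end{proof}

\begin{proposition}\label{diffeo} The map $\kappa$ is a diffeomorphism. \end{proposition}

\begin{proof} By symmetry it suffices to show that $\kappa^{-1}$ is smooth near a given point $q_0=\kappa(p_0)$. Choose coordinates at both points. Since $e'$ is not flat at $q_0$, some derivative of some entry of one of its components is nonzero there. For any symbol $b$, let $\lambda_q(b)$ be the value at $q$ of the corresponding derivative, taken on the unit cosphere.

For a smooth function $f$ supported in a fixed small compact neighborhood of $p_0$, let $\Op(f)\in\Psi^0(M)$ be the standard quantization of the degree zero symbol $f$. For $q$ in a small compact neighborhood of $q_0$, put
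\[ \ell_q(f)=\lambda_q\bigl(G\Op(f)G^-\bigr)\big/\lambda_q(e'). \]
This is smooth in $q$. By Lemma~\ref{bounded}, $\ell_q$ is a distribution whose order is at most some $K$ independent of $q$. By Proposition~\ref{homeo}, it is supported at the single point $\kappa^{-1}(q)$, and it takes the value $1$ on the germ of the constant function $1$.

Let $f$ be real, and set $h=f\circ\kappa^{-1}$ and $m_j(q)=\ell_q(f^j)$. Then $\ell_q((f-h(q))^j)=0$ for $j>K$. Lemma~\ref{moments} shows that $h$ is smooth. \end{proof}

\section{The Fourier integral operator of an isomorphism}

From now on the target of $\Phi$ is $\Psi(N;F)$, where $F$ has rank $k$. The source is still an arbitrary full corner. We regard $G$ as taking values in the sections of $F$, so that $GG^-=1$, and we trivialize $F$ when working locally.

\begin{proposition}\label{generic} There are an integer $m\ge0$ and a dense open set $\Omega\subseteq S^*M$ with the following property. Near each point of $\Omega$ there are an $r\times k$ matrix $v$ over $\E^m$ and a $k\times r$ matrix $w$ over $\E^0$ such that $vw=e$, $wv=1$, and $a\mapsto\Phi(vaw)$ is an order-preserving isomorphism $M_k(\E_M)\to M_k(\E_N)$. Moreover, $\kappa$ is a contact diffeomorphism. \end{proposition}

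\begin{proof} Let $\mathscr O$ be the sheaf of algebras spanned by the identity matrix and the images under $\Phi^{-1}$ of the symbols of order zero. It contains $e$. By Lemma~\ref{bounded}, applied to $\Phi^{-1}$, it lies in some $M_r(\E^m)$. Let $\Omega$ and $u$ be given by Lemma~\ref{lattice}.

The idempotent $\tilde e=u^{-1}eu$ has order zero. Let $e_0$ be the value of its principal symbol at the point in question. Then $z=\tilde ee_0+(1-\tilde e)(1-e_0)$ is elliptic there, and $\tilde ez=ze_0$. Write $e_0=v_0w_0$, with constant matrices such that $w_0v_0$ is the identity of some size $l\ge1$. Put $v=uzv_0$ and $w=w_0z^{-1}u^{-1}$. Then $vw=e$ and $wv=1$, and
\[ \theta(b)=w\Phi^{-1}(b)v \]
is an isomorphism $M_k(\E_N)\to M_l(\E_M)$ taking symbols of order zero to symbols of order zero. Its inverse takes symbols of order zero to symbols of bounded order, by Lemma~\ref{bounded}. Lemmas~\ref{maximal} and~\ref{localDS} show that $\theta$ preserves order, that $l=k$, and that $\kappa$ is contact on $\Omega$. Since $\kappa$ is a diffeomorphism and $\Omega$ is dense, $\kappa$ is contact everywhere. \end{proof}

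\begin{definition} Let $\chi\colon T^*M\setminus0\to T^*N\setminus0$ be a homogeneous canonical diffeomorphism. By a \emph{Fourier integral operator associated to $\chi$} we mean one with a classical symbol of complex order, not necessarily elliptic. Different orders are allowed on different connected components of $S^*M$. \end{definition}

\begin{theorem}\label{main} Let $M$ and $N$ be closed manifolds, let $e\in\Psi_r(M)$ be a full idempotent, and let $\Phi\colon e\Psi_r(M)e\to\Psi(N;F)$ be an isomorphism of algebras. Then there are a homogeneous canonical diffeomorphism $\chi\colon T^*M\setminus0\to T^*N\setminus0$ and Fourier integral operators $G$ and $G^-$, associated to $\chi$ and $\chi^{-1}$, such that
\[ G^-G=e,\qquad GG^-=1,\qquad\Phi(A)=GAG^-. \]
\end{theorem}

The operators will be those of Lemma~\ref{eidelheit}. We recognize $G$ from its iterated commutators, in the manner of Beals~\cite{Bea}. The point is that these commutators are governed by symbols whose orders can be computed on $\Omega$.

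Fix $p_0\in S^*M$ and coordinates $x$ on a chart of $M$ below it. Let $W$ be a small open ball around $p_0$, disjoint from $-W$, which we will shrink as needed. Put $\epsilon=1$ if $\kappa$ is positive at $p_0$, and $\epsilon=-1$ otherwise. In either case $q\mapsto\epsilon\kappa^{-1}(q)$ is a positive contact diffeomorphism $\kappa(W)\to\epsilon W$. Quantize it by operators $T,T'$, with kernels compactly supported in the chart and in a set over which $F$ is trivial. Set
\[ H=TG,\qquad \Theta(a)=\begin{cases}T\Phi(a)T'&\text{if }\epsilon=1,\\ \iota\bigl(T\Phi(a)T'\bigr)&\text{if }\epsilon=-1,\end{cases} \]
where $\iota$ is as in Remark~\ref{sign}. Then $\Theta\colon eM_r(\E)e\to M_k(\E)$ is an isomorphism of sheaves covering the identity of $W$.

Near a point of $\Omega\cap W$, Lemma~\ref{localDS} shows that $a\mapsto\Theta(vaw)$ is conjugation by an elliptic symbol $g_0$ of some order $s\in\C$. We call any such $s$ an \emph{exponent} at that point. With $g=g_0w$ and $g^-=vg_0^{-1}$ we have, locally,
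\begin{equation}\label{gg} \Theta(a)=gag^-,\qquad gg^-=1,\qquad g^-g=e. \end{equation}
The degrees of the components of $g$ lie in $s-\N$, and those of $g^-$ lie in $m-s-\N$.

For sections $B$ of $eM_r(\E)$ over $W$, define
\begin{gather*}
X_jB=i\bigl(\Theta^{-1}(D_j)B-BD_j\bigr),\qquad Y_jB=i\bigl(Bx_j-\Theta^{-1}(x_j)B\bigr),\\
ZB=\sum_j(Y_jB)D_j.
\end{gather*}
These operations are defined on all of $W$ and do not enlarge supports. Where \eqref{gg} holds we have $g\Theta^{-1}(P)=Pg$, and the product formula gives
\begin{equation}\label{conj}
\begin{gathered}
X_jB=g^-\,\partial_{x_j}(gB),\qquad Y_jB=g^-\,\partial_{\xi_j}(gB),\\
ZB=g^-\,(\xi\cdot\partial_\xi)(gB).
\end{gathered}
\end{equation}
Here the derivatives are applied to each component of the symbol $gB$. Since $gg^-=1$, these formulas can be iterated.

The set $\Omega\cap W$ may have infinitely many connected components, so we must first compare their exponents.

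\begin{lemma}\label{exponents} If $W$ is small enough, there are $\mu\in\C$ and $n_0\in\N$ such that every exponent at a point of $\Omega\cap W$ belongs to $\{\mu,\mu-1,\dots,\mu-n_0\}$. \end{lemma}

\begin{proof} As in Proposition~\ref{diffeo}, let $\lambda_p$ be evaluation at $p$ of a derivative of an entry of the component of some degree $d$, chosen so that $\lambda_p(e)\ne0$ on $W$. Put $n=m-d\ge0$ and
\[ R_z(t)=(t-z)(t-z+1)\cdots(t-z+n). \]
Suppose that \eqref{gg} holds on an open set, with exponent $s$, and that the polynomial $R$ is divisible by $R_s$. Then $R(\xi\cdot\partial_\xi)$ kills the first $n+1$ components of $g=ge$. By~\eqref{conj}, $R(Z)e$ has order less than $d$, so $\lambda_p(R(Z)e)=0$ throughout that open set.

Let $\Gamma$ be the closure in $\C\times W$ of the set of pairs $(s,p)$ such that $s$ is an exponent at $p$. Put
\[ Q(z,p)=\lambda_p(R_z(Z)e)/\lambda_p(e). \]
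Up to sign, this is a monic polynomial of degree $n+1$ in $z$, with coefficients smooth in $p$. After shrinking $W$, we may assume that each derivative of each coefficient is bounded. By continuity, every $(z,p)\in\Gamma$ has the following properties:
\begin{enumerate}[(a)]
\item $\lambda_p(R(Z)e)=0$ for every multiple $R$ of $R_z$;
\item the function $Q(z,\cdot)$ vanishes to infinite order at $p$.
\end{enumerate}
In particular $z$ is bounded on $\Gamma$. Since $\Omega$ is dense, $\Gamma$ projects onto $W$. If $(z,p)$ and $(z',p)$ both lie in $\Gamma$, then $R_z$ and $R_{z'}$ have a common root, by (a) and the fact that $\lambda_p(e)\ne0$. So $z-z'\in\Z$. Thus $\Gamma$ defines a map $W\to\C/\Z$, which is continuous because $\Gamma$ is closed and bounded. It remains to show that this map is constant.

Let $\nu\in\N$. By (b) and Taylor's formula, $|Q(z,p')|\le C_\nu|p-p'|^{\nu(n+1)}$ for $(z,p)\in\Gamma$ and $p'\in W$. Hence $z$ lies within $C'_\nu|p-p'|^\nu$ of one of the $n+1$ roots of $Q(\cdot,p')$. Cover $W$ by $O(\delta^{-\dim W})$ subsets of diameter $\delta$, and choose one point $p'$ in each. We find that the projection of $\Gamma$ to $\C$ is covered by $O(\delta^{-\dim W})$ discs of radius $O(\delta^\nu)$. Taking $\nu>\dim W$ shows that it has one-dimensional Hausdorff measure zero. The image of $W$ in $\C/\Z$ is therefore a connected set of length zero, and so it is a point. \end{proof}

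\begin{lemma}\label{pseudo} Let $A\in\Psi^0(M)$ have its kernel compactly supported in the chart, and its symbol $a$ supported in $W$. Then $HA$ is a classical pseudodifferential operator of order $\mu$. \end{lemma}

\begin{proof} Write $\sim$ for equality modulo smoothing operators. For a section $B$ of $eM_r(\E)$ with compact support in $W$, let $\Op(B)$ be an operator with symbol $B$ whose kernel is compactly supported in the chart. We claim that
\begin{equation}\label{move} PH\Op(B)\sim H\Op\bigl(\Theta^{-1}(P)B\bigr)\qquad\text{for }P=x_j\text{ or }D_j. \end{equation}
Choose $C\in\Psi^0(N;F)$ with symbol supported in $\kappa(W)$ and equal to $1$ near $\kappa(\Supp B)$. Then $(1-C)G\Op(B)=G\Phi^{-1}(1-C)\Op(B)\sim0$, so
\[ PH\Op(B)\sim T(T'PTC)G\Op(B)=H\,\Phi^{-1}(T'PTC)\Op(B). \]
Since $\iota P=P$, the symbol of $\Phi^{-1}(T'PTC)$ is $\Theta^{-1}(P)$ near $\Supp B$, for either value of $\epsilon$. This proves~\eqref{move}.

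If $K$ is continuous on smooth functions and its kernel is compactly supported in the chart, let $\sigma_K(x,\xi)=e^{-ix\xi}K(e^{ix\xi})$. This is a smooth matrix function, rapidly decreasing when $K$ is smoothing. The functions $\partial_{x_j}\sigma_K$, $\partial_{\xi_j}\sigma_K$ and $\xi_j\sigma_K$ correspond to the operators $i[D_j,K]$, $i[K,x_j]$ and $KD_j$.

Put $h=\sigma_{HA}$ and $\Pi_J(t)=\prod_{0\le j<J}(t-\mu+j)$. We have $HA\sim H\Op(ea)$. By repeated use of~\eqref{move}, the function $\partial_x^\alpha\partial_\xi^\beta\,\Pi_J(\xi\cdot\partial_\xi)h$ differs by a rapidly decreasing function from $\sigma_{H\Op(B)}$, where
\[ B=X^\alpha Y^\beta\,\Pi_J(Z)(ea). \]
We compute the order of $B$ on $\Omega\cap W$ from~\eqref{conj}. By Lemma~\ref{exponents} the degrees of $ga$ lie in $\mu-\N$, and $\Pi_J(\xi\cdot\partial_\xi)$ removes the first $J$ of them. Hence $B$ has order at most
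\[ (m-s)+(\mu-J-|\beta|)\le m+n_0-J-|\beta| \]
on $\Omega\cap W$. By density, the same bound holds everywhere.

Since $H$ is continuous, $\|H\phi\|_\infty\le C\|\phi\|_{C^\nu}$ for some fixed $\nu$. Apply this to $\Op(B)(e^{ix\xi})$. With $c=m+n_0+\nu$ we obtain
\begin{equation}\label{estimate}
\bigl|\partial_x^\alpha\partial_\xi^\beta\,\Pi_J(\xi\cdot\partial_\xi)h(x,\xi)\bigr|\le C_{\alpha\beta J}\,(1+|\xi|)^{c-J-|\beta|}
\end{equation}
for all $\alpha$, $\beta$ and $J$.

These estimates imply that $h$ is classical. Increase $c$ so that $c\notin\operatorname{Re}\mu+\Z$, and work in $|\xi|\ge1$. Suppose that $(\xi\cdot\partial_\xi-z)f\in S^t_{1,0}$, with $t\ne\operatorname{Re}z$. Integrate along rays, from infinity if $t<\operatorname{Re}z$ and from the unit sphere otherwise. This shows that $f$ is the sum of a smooth homogeneous function of degree $z$ and an element of $S^t_{1,0}$. Also, $\xi\cdot\partial_\xi-z$ is invertible on homogeneous functions of any degree other than $z$. Removing the factors of $\Pi_J$ from~\eqref{estimate} one at a time, we find that $h$ is a sum of homogeneous terms of degrees $\mu,\dots,\mu-J+1$ and a remainder in $S^{c-J}_{1,0}$. The terms whose degrees have real part greater than $c-J$ are uniquely determined, so letting $J\to\infty$ gives the expansion. \end{proof}

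\begin{proof}[Proof of Theorem~\ref{main}] Let $A$ be as in Lemma~\ref{pseudo}. With a cutoff $C$ as in that proof, we have $GA\sim CGA$, and so
\begin{equation}\label{factor} HA\sim TC\,GA,\qquad GA\sim T'(HA). \end{equation}

Suppose that $\epsilon=-1$, and take $a=1$ near $p_0$. Let $A'$ be any cutoff with symbol supported in $W$ and equal to $1$ near $\Supp a$. Since $HA\sim HAA'$ for all such $A'$, the symbol of the pseudodifferential operator $HA$ is supported in $\Supp a$. Thus $HA\sim A'HA\sim A'TC\,GA$. But $T$ carries $\kappa(W)$ to $-W$, so $A'TC\sim0$. It follows from~\eqref{factor} that $GA\sim0$, and therefore that $eA=G^-GA\sim0$. This is impossible, because $e$ is not flat at $p_0$.

So $\kappa$ is positive everywhere, and it is induced by a homogeneous canonical diffeomorphism $\chi$. By~\eqref{factor} and Lemma~\ref{pseudo}, $GA$ is a Fourier integral operator of order $\mu$ associated to $\chi$. As we just saw, $GA$ is not smoothing if $a=1$ on some open set. The orders obtained on two overlapping balls therefore differ by an integer. A partition of unity now shows that $G$ is a Fourier integral operator associated to $\chi$.

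The argument applies to any pair of maps with the properties listed in Lemma~\ref{eidelheit}. The pair $((G^-)^t,G^t)$ has those properties for the isomorphism
\[ e^t\Psi_r(M)e^t\to\Psi(N;F^*),\qquad A\mapsto\Phi(A^t)^t, \]
whose underlying diffeomorphism is $p\mapsto-\kappa(-p)$. Thus $(G^-)^t$ is a Fourier integral operator associated to the corresponding canonical transformation. Equivalently, $G^-$ is one associated to $\chi^{-1}$. \end{proof}

Conversely, Fourier integral operators $G$ and $G^-$ with $G^-G=e$ and $GG^-=1$ always define an isomorphism $A\mapsto GAG^-$. This follows from the composition theorem, since $GG^-=1$ forces the sum of their orders to be an integer. We now draw the two consequences stated in the introduction.

\subsection{Preservation of order}

\begin{corollary}\label{order} Every isomorphism of algebras $\Psi(M;E)\to\Psi(N;F)$ is conjugation by an invertible Fourier integral operator, whose inverse is also a Fourier integral operator. If $E$ and $F$ are line bundles, then this operator is elliptic and the isomorphism preserves order. \end{corollary}

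\begin{proof} The first statement is Theorem~\ref{main}, with $e$ a projection onto $E$. For line bundles, $TG$ and $G^{-1}T'$ are microlocally scalar pseudodifferential operators whose product is $1$. They are elliptic by Lemma~\ref{flat}. Egorov's theorem then shows that $\Phi$ preserves order. \end{proof}

\begin{example} In rank two, conjugation by $\operatorname{diag}(1+\Delta,1)$, where $\Delta$ is a nonnegative Laplacian, does not preserve order. So the second statement of the corollary is special to line bundles. \end{example}

\begin{example} It is also special to classical symbols. On the circle, let $U=e^{i\phi(D)}$ with $\phi(\xi)=\xi\log^2(2+\xi^2)$. Conjugation by $U$ multiplies the $n$th Fourier coefficient of a symbol by $e^{i(\phi(\xi+n)-\phi(\xi))}$. The $j$th derivative of this factor is $O(|\xi|^{-j}\log^j|\xi|)$ at infinity, with constants growing polynomially in $n$. So conjugation by $U^{\pm1}$ maps the H\"ormander class $\Psi^m_{1,0}$ into $\Psi^{m+1}_{1,0}$, and it is an automorphism of the union of these classes. But $Ue^{ix}U^{-1}\notin\Psi^0_{1,0}$, since $\xi\phi''(\xi)$ is unbounded. \end{example}

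\subsection{Morita equivalence} Recall that unital algebras $\A$ and $\A'$ are (linearly) Morita equivalent exactly when $\A'$ is isomorphic to $eM_r(\A)e$ for some full idempotent $e$.

\begin{corollary}\label{morita} For closed manifolds $M$ and $N$, the algebras $\Psi(M)$ and $\Psi(N)$ are Morita equivalent if and only if there is a positive contact diffeomorphism $S^*M\to S^*N$. \end{corollary}

\begin{proof} Necessity follows from Theorem~\ref{main}. Conversely, given such a diffeomorphism, choose local quantizations $T_i,T_i'$ $(1\le i\le n)$ over the members of an open cover of $S^*N$, and a subordinate partition of unity $C_i\in\Psi^0(N)$. Then $\sum T_iT_i'C_i=1+R$, with $R$ smoothing. There is $Q\in\Psi^0(N)$ such that $(1+R)Q=1-\Pi$, where $\Pi$ is smoothing and of finite rank. Factor $\Pi=T_0S_0$ through $C^\infty(M)$, with $T_0$ and $S_0$ smoothing. Let $G$ be the row $(T_0,\dots,T_n)$, and let $G^-$ be the column with entries $S_0,T_1'C_1Q,\dots,T_n'C_nQ$.

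Then $GG^-=1$. So $e=G^-G$ is an idempotent in $\Psi^0_{n+1}(M)$, and $A\mapsto GAG^-$ is an isomorphism of its corner onto $\Psi(N)$. The principal symbol of $e$ has rank one at every point. The ideal of $\Psi(M)$ generated by the entries of $e$ therefore contains the elliptic operator $\sum e_{ij}^*e_{ij}$. Like any nonzero ideal, it also contains all smoothing operators of finite rank. Hence it contains $1$, and $e$ is full. \end{proof}

\end{document}
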